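\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newenvironment{proof}[1][Proof]{{\noindent\bf #1.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Fluctuations and the law of mass action on all time-scales
for stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arbitrary stochastic reaction network is compared with its rate
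equations under a single hypothesis, a bound on the Fano factors of the
linear noise approximation. This bound is shown to imply stability on all
time-scales at once, with constants that depend only on the stoichiometry.
For $d$ species with numbers of order $N$, the law of mass action and the
linear noise approximation hold, for all polynomial separations of rates
and all polynomial times, as long as the Fano factors grow like a power of
$N$ smaller than $1/(2d+1)$. The exponent is sharp for every $d$, and there
is a converse. For species on different abundance scales, the same
hypothesis yields averaging and a unique limiting model on each
time-scale, with no assumption of ergodicity for the fast subnetworks.

\vspace{.1in}
\noindent{\bf MSC 2020 subject classifications:} 60J27, 60F17, 92C45, 34E15, 93D25
\end{abstract}

\section{Introduction}

Most models of chemical reaction networks are analyzed through their rate
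equations, and their fluctuations through the linear noise approximation.
The classical justification is the law of large numbers and the central
limit theorem of \citet{Kur70,Kur71,Kur78}. These theorems, and
quantitative versions such as those of \citet{DN08} and \citet*{GAK15},
rest on Gronwall's inequality, so the error bound is exponential in the
product of the largest rate and the length of the time interval. For a
network with several time-scales, that product is enormous on the slow
time-scales, which are usually the ones of interest.

\citet*{BKPR06} and \citet{KK13} deal with this difficulty by scaling
species numbers and rate constants by powers of a parameter $N$ and
passing to the limit on one time-scale at a time. \citet{KK13} show by
example that their balance conditions on the exponents do not make the
fast subnetwork stable, and their theorem for the second time-scale
assumes ergodicity. Hypotheses on the fast subsystems are also needed in
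\citet*{KKP14} and \citet{EP21}. Estimates over long intervals are known
near an exponentially stable equilibrium of a fixed system
(\citet{Pro20}) and, for diffusions, near a uniformly stable slow manifold
(\citet{BG03}). Weakly reversible networks are now known to be positive
recurrent (\citet{CC26}), but that theorem gives no estimates that are
uniform as the rates separate, and many networks of interest are not
weakly reversible.

The present paper shows that the missing stability can be read off from
the linear noise approximation itself. Suppose that the rate equations
keep each of $d$ species above $n$ molecules, that the variances predicted
by the linear noise approximation stay below $Kn$, and that the rate
equations predict $U$ reaction events in all. We prove that both
approximations are valid on the whole time interval provided
\begin{equation}\label{ginz}
K^{2d+1}\log (2+U)\ll n.
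\end{equation}
The network is arbitrary, the rate constants may depend on time, and no
scaling exponents have to be selected. The hypothesis is checked by
solving one linear matrix equation at the actual parameter values. In
physics, the principle that a mean field theory can be trusted when it
predicts small fluctuations is known as a Ginzburg criterion.
Inequality (\ref{ginz}) is a rigorous criterion of this kind, and we show
that the exponent $2d+1$ cannot be lowered for any $d$.

The analysis has four parts. First, we prove that fluctuations bound
response. If every rate is perturbed by a time-dependent fraction of at
most $\eps$, then to first order the species numbers change by a fraction
of at most $CK^p\eps$, where $C$ and $p$ depend only on the stoichiometry.
The species may have abundances of different orders. \citet{CH23} bound
the stationary response of the master equation in terms of number
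fluctuations for linear networks and for a class of one-species networks,
and they give numerical evidence for other networks. Our inequality
concerns the rate equations, and it holds for every network and along
transient solutions.

Second, we apply this inequality to the Markov chain. We obtain a pathwise
law of large numbers that allows feedback from species present in small
numbers, a strong Gaussian approximation, and a converse. The converse says
that if the chain has fluctuations of Poisson size about {\em any}
deterministic path, then it follows the rate equations and its
fluctuations are Gaussian.

Third, we show that the same hypothesis takes the place of ergodicity in
the averaging of fast species that are present in small numbers.

Finally, for the scalings of \citet{KK13}, we identify all the time-scales,
give the limiting model on each, and prove that it has a unique solution.

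The results have limits that should be stated. They concern abundant
species whose rate equations stay away from zero. They do not replace the
averaging theory of \citet{KK13} when the limiting model is random. The
converse requires that the largest abundance be of smaller order than the
square of the least. The constants are not optimized, and we do not know
the best value of $p$ when the abundances have different orders.

Section \ref{sectmodel} introduces the equations and the basic condition.
Section \ref{sectresp} proves the response inequality, and Section
\ref{sectlma} applies it to the Markov chain. Section \ref{sectave}
treats averaging, and Section \ref{sectlim} treats limiting models. Section
\ref{sectex} verifies the basic condition for a large class of networks
and shows that (\ref{ginz}) is sharp.

\subsection{Terminology}
We use the following terms from the chemical literature.
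\begin{center}
\begin{tabular}{lcl}
{\bf Chemistry}&&{\bf Probability}\\[4pt]
rate equations, law of mass action&\qquad&fluid limit\\
linear noise approximation&&Gaussian fluctuation limit\\
Fano factor&&ratio of variance to mean\\
flux&&intensity along the fluid limit
\end{tabular}
\end{center}

\section{Equations for the state and its fluctuations}\label{sectmodel}

Consider $d$ species and $m$ reactions
\[\sum_{i=1}^d\nu_{ik}S_i\rightharpoonup\sum_{i=1}^d\nu'_{ik}S_i,
\qquad k=1,\ldots,m,\]
of any order, and put $\zeta_k=\nu_k'-\nu_k\neq0$. Fix $T<\infty$. The
rate constants $\kappa_k(t)\geq0$ are bounded, measurable functions on
$[0,T]$. The intensities and the deterministic rates are
\[\lambda_k(t,x)=\kappa_k(t)\prod_ix_i(x_i-1)\cdots(x_i-\nu_{ik}+1),\qquad
f_k(t,x)=\kappa_k(t)\prod_ix_i^{\nu_{ik}}.\]
With independent unit Poisson processes $Y_k$, the species numbers and the
solution of the rate equations satisfy
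\begin{eqnarray}
X(t)&=&D(t)+\sum_kY_k\Big(\int_0^t\lambda_k(s,X(s))ds\Big)\zeta_k,\label{speq}\\
x(t)&=&D(t)+\sum_k\int_0^tf_k(s,x(s))ds\,\zeta_k.\label{rre}
\end{eqnarray}
Unless we say otherwise, $D$ is constant and equal to the initial state.
We allow a cadlag $D$ in order to include external inputs (Remark
\ref{hybrid}). We assume that $x$ exists on $[0,T]$ and has positive
components. Both $X$ and $x$ count molecules.

Write $f_k(t)=f_k(t,x(t))$, let $v_k(t)$ be the vector with components
$\nu_{ik}/x_i(t)$, and set
\[J=\sum_kf_k\zeta_kv_k^T,\qquad B=\sum_kf_k\zeta_k\zeta_k^T,\qquad
U=\sum_k\int_0^Tf_k(t)dt.\]
Then $J$ is the Jacobian of (\ref{rre}). Let $\Phi(t,s)$ be its
propagator, and for cadlag $e$, let $\cS e$ denote the solution of
$\xi(t)=e(t)+\int_0^tJ(s)\xi(s)ds$. The {\em linear noise approximation}
of $X-x$ is the Gaussian process
\[V=\cS\Big(\sum_kW_k\Big(\int_0^{\cdot}f_k(s)ds\Big)\zeta_k\Big),\]
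where the $W_k$ are independent standard Brownian motions. Its covariance
matrix is $\Sigma(t)=\int_0^t\Phi(t,s)B(s)\Phi(t,s)^Tds$, that is,
\begin{equation}\label{lyap}
\dot\Sigma=J\Sigma+\Sigma J^T+B,\qquad\Sigma(0)=0.
\end{equation}

\begin{condition}\label{fano}
The numbers $n_1,\ldots,n_d>0$ and $K\geq1$ satisfy
\[x_i(t)\geq n_i,\qquad\Sigma_{ii}(t)\leq Kn_i,\qquad0\leq t\leq T,\quad
i=1,\ldots,d.\]
\end{condition}

We write $n=\min_in_i$ and measure errors in the relative norm
$\|r\|=\max_i|r_i|/n_i$. Unless stated otherwise, the positive constants
$C$ and $c$, and the constants in $O(\cdot)$, {\em depend only on the
vectors $\nu_k$ and $\nu_k'$}. They may change from line to line. For
example, $|v_k\cdot r|\leq C\|r\|$.

\section{Determining the response from the fluctuations}\label{sectresp}

\begin{theorem}\label{resp}
There are constants $C\geq1$ and $p\geq1$ with the following property.
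Assume Condition \ref{fano}, and put $G=CK^p$. If the $\eps_k$ are
measurable and $|\eps_k(t)|\leq\eps$, then the solution of
\begin{equation}\label{lin}
\dot r=Jr+\sum_kf_k\eps_k\zeta_k,\qquad r(0)=0,
\end{equation}
satisfies $\sup_{t\leq T}\|r(t)\|\leq G\eps$. If $n_1=\cdots=n_d$, one can
take $p=d$.
\end{theorem}

The symbol $G$ keeps this meaning in the rest of the paper.

The natural Lyapunov function for (\ref{lin}) is
$r^T\Sigma^{-1}r=\max_\theta(2\theta\cdot r-\theta^T\Sigma\theta)$. For
fixed $\theta$, (\ref{lyap}) and (\ref{lin}) give
\begin{equation}\label{key}
\frac d{dt}(2\theta\cdot r-\theta^T\Sigma\theta)=
\sum_kf_k\,(\theta\cdot\zeta_k)\big[2v_k\cdot(r-\Sigma\theta)+2\eps_k-
\theta\cdot\zeta_k\big].
\end{equation}
At the maximizer $r=\Sigma\theta$, so the $k$th term can be positive only
if $\theta\cdot\zeta_k$ is small but not zero. Since $f_k$ can be
arbitrarily large, such terms must be eliminated. We add a penalty which
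forces the maximizing linear combination to be either exactly conserved by
reaction $k$ or far from conserved.

Two earlier ideas lie behind this construction. \citet{Mes96} proved that
iterated projections onto finitely many affine subspaces stay bounded (see
also \citet{GT19}), which is a discrete analogue of the case of detailed
balance at equilibrium. Penalized families of linear functionals are used
to construct invariant sets and Lyapunov functions for weakly reversible
networks in \citet{OAI26} and \citet{CC26}.

\subsection{Selecting a linear combination}
Number the species so that $n_1\geq\cdots\geq n_d$. Call a vector
{\em normalized} if its last nonzero component is $1$, and call the
position of that component its {\em index}. Let $\cH$ be the smallest set
of normalized vectors that contains the unit vectors $e_1,\ldots,e_d$, a
multiple of each $\zeta_k$, and a multiple of $h-h'$ whenever $h\neq h'$
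are members with the same index. The last operation lowers the index, so
$\cH$ is finite. Let $\cH_i$ be the set of members of index $i$, and define
\[A(\theta)=\{i:h\cdot\theta\neq0\mbox{ for all }h\in\cH_i\},
\qquad\theta\in\R^d.\]

For $\Lambda\geq2$, Lemma \ref{pen} provides a function $P$ on the subsets
of $\{1,\ldots,d\}$, with $P(\emptyset)=0$, whose normalized increments
$\Delta_i(A)=n_i^{-1}(P(A\cup\{i\})-P(A\setminus\{i\}))$ satisfy
\begin{equation}\label{incr}
1\leq\Delta_i(A)\leq\Lambda^E\ \mbox{ for all }i,\qquad
\Delta_i(A)\geq\Lambda\Delta_j(A)\ \mbox{ for }i\in A,\ j\notin A.
\end{equation}
Here $E$ depends only on $d$, and $E=d-1$ if the $n_i$ are equal.

\begin{lemma}\label{select}
Let $\Sigma$ be positive definite with $\Sigma_{ii}\leq2Kn_i$, let
$r\in\R^d$ and $\mu>0$, and suppose that $\theta$ maximizes
\[\psi(\theta)=2\theta\cdot r-\theta^T\Sigma\theta-\mu P(A(\theta)).\]
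Then for each $k$, either $\theta\cdot\zeta_k=0$ or
\[|\theta\cdot\zeta_k|\geq c\max\Big\{\sqrt{\mu/K},\
\frac{\sqrt\Lambda}K\|r-\Sigma\theta\|\Big\}.\]
\end{lemma}

\begin{proof}
Put $A=A(\theta)$ and $u=r-\Sigma\theta$. For $j\notin A$, choose
$h^j\in\cH_j$ with $h^j\cdot\theta=0$, and for $j\in A$, put $h^j=e_j$.
The matrix with rows $h^j$ is lower triangular with unit diagonal. If
$A=\emptyset$, then $\theta=0$, so we may assume $A\neq\emptyset$.

Let $w^1,\ldots,w^d$ be the dual basis, $h^j\cdot w^i=\delta_{ij}$. Then
$w^i_j=0$ for $j<i$ and $w^i_i=1$. Since $\cH$ is finite, $|w^i_j|\leq C$.
By the ordering of the species,
\begin{equation}\label{wvar}
(w^i)^T\Sigma w^i\leq\Big(\sum_{j\geq i}|w^i_j|\sqrt{\Sigma_{jj}}\Big)^2
\leq CKn_i.
\end{equation}
Moving $\theta$ along $w^i$ does not change $h^j\cdot\theta$ for $j\neq i$.
Hence for every $t\in\R$, we have $A(\theta+tw^i)\subset A\cup\{i\}$, and
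by maximality,
\begin{equation}\label{compare}
2t\,w^i\cdot u-t^2(w^i)^T\Sigma w^i\leq\mu\big(P(A(\theta+tw^i))-P(A)\big).
\end{equation}

Let $q=\mu\min_{i\in A}\Delta_i(A)\geq\mu$, and note that $P$ is
increasing. If $i\in A$, the right side of (\ref{compare}) is at most $0$,
so $w^i\cdot u=0$. If $i\notin A$, the right side is at most
$n_iq/\Lambda$, and maximizing over $t$ gives
$|w^i\cdot u|\leq Cn_i\sqrt{Kq/\Lambda}$. Since
$u_j=\sum_{i\geq j}(w^i\cdot u)h^i_j$,
\begin{equation}\label{ubd}
\|u\|\leq C\sqrt{Kq/\Lambda}.
\end{equation}

We now show, by induction on the index $i$, that
\begin{equation}\label{gap}
h\in\cH_i,\ h\cdot\theta\neq0\quad\mbox{implies}\quad
|h\cdot\theta|\geq c\sqrt{q/K}.
\end{equation}
Suppose $i\in A$, and take $t=-h\cdot\theta$. Since $h\cdot w^i=1$, we have
$h\cdot(\theta+tw^i)=0$, and hence $A(\theta+tw^i)\subset A\setminus\{i\}$.
As $w^i\cdot u=0$, (\ref{compare}) gives $t^2(w^i)^T\Sigma w^i\geq n_iq$,
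and (\ref{gap}) follows from (\ref{wvar}). Suppose instead that
$i\notin A$. Then $h\cdot\theta=(h-h^i)\cdot\theta$, and $h-h^i=ah'$, where
$h'\in\cH$ has smaller index and $|a|\geq c$. The induction hypothesis
applies to $h'$. This second case cannot occur for $i=1$, because
$\cH_1=\{e_1\}$.

The lemma follows from (\ref{ubd}), (\ref{gap}) and $q\geq\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resp}]
Assume $\eps>0$. Add to $\Sigma(t)$ a small positive multiple of
$\Phi(t,0)\Phi(t,0)^T$. The new matrix, still called $\Sigma$, is positive
definite, solves the differential equation in (\ref{lyap}), and satisfies
$\Sigma_{ii}\leq2Kn_i$ on $[0,T]$. Take $\Lambda=C_*^2K^2$ and
$\mu=C_*^2K\eps^2$, with $C_*$ a large constant. Define $\psi(t,\theta)$ as
in Lemma \ref{select} from $r(t)$ and $\Sigma(t)$, and put
\[\Psi(t)=\max_\theta\psi(t,\theta).\]
Since $A(\theta')\supset A(\theta)$ for $\theta'$ near $\theta$, $\psi$ is
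upper semicontinuous in $\theta$. The maximum is therefore attained, and
since $\psi(t,0)=0$, the maximizers lie in a bounded set independent of
$t$. Consequently, $\Psi$ is Lipschitz.

Let $t\in(0,T)$ be a point at which $\Psi$ is differentiable and the
differential equations for $r$ and $\Sigma$ hold, and let $\theta$ be a
maximizer at $t$. Then $\Psi-\psi(\cdot,\theta)$ has a minimum at $t$, so
$\dot\Psi(t)$ equals the right side of (\ref{key}). If
$\theta\cdot\zeta_k\neq0$, Lemma \ref{select} gives
\[|\theta\cdot\zeta_k|\geq cC_*\max\{\eps,\|r-\Sigma\theta\|\}\geq
2|v_k\cdot(r-\Sigma\theta)|+2\eps,\]
for $C_*$ large. Thus every term in (\ref{key}) is nonpositive, whatever
the sizes of the $f_k$, and $\Psi(t)\leq\Psi(0)=0$.

Now take $\theta=(r_i/\Sigma_{ii})e_i$, for which $A(\theta)\subset\{i\}$.
The inequality $\psi(t,\theta)\leq0$ gives
\[r_i^2\leq\Sigma_{ii}\,\mu P(\{i\})\leq2Kn_i^2\mu\Lambda^E
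=CK^{2E+2}\eps^2n_i^2,\]
which is the assertion with $p=E+1$.
\end{proof}

\subsection{Approximate solutions}
For cadlag $e$, the function $\cS e-e$ solves (\ref{lin}) with
$\eps_k=v_k\cdot e$. Hence, under Condition \ref{fano},
\begin{equation}\label{sbd}
\sup_{t\leq T}\|\cS e(t)\|\leq CG\sup_{t\leq T}\|e(t)\|,\qquad
\|\Phi(t,s)u\|\leq CG\|u\|,\quad s\leq t,
\end{equation}
where the second inequality is the case $e=u{\bf1}_{[s,T]}$. If the
$\kappa_k$ and $D$ are constant, then $t\dot x(t)$ solves (\ref{lin}) with
all $\eps_k=1$, so
\begin{equation}\label{speed}
t\|\dot x(t)\|\leq G.
\end{equation}

\begin{definition}
A cadlag function $y$ is an {\em $\eps$-solution} on $[0,T']$, $T'\leq T$, if
\[y(t)=D(t)+\sum_k\int_0^tf_k(s,y(s))(1+\eps_k(s))ds\,\zeta_k+e(t),
\qquad t\leq T',\]
with $|\eps_k(t)|\leq\eps$ and $\|e(t)\|\leq\eps$.
\end{definition}

\begin{lemma}\label{track}
Assume Condition \ref{fano}. If $y$ is an $\eps$-solution on $[0,T']$ and
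$G^2\eps\leq c$, then $\sup_{t\leq T'}\|y(t)-x(t)\|\leq CG\eps$.
\end{lemma}

\begin{proof}
The function $r=y-x-e$ is continuous, and $r(0)=0$. While $\|r\|\leq1$,
\[f_k(t,y)(1+\eps_k)=f_k(t)(1+\eps_k)\prod_i\Big(1+\frac{r_i+e_i}{x_i}\Big)^{\nu_{ik}}
=f_k(t)\big(1+v_k\cdot r+O(\eps+\|r\|^2)\big).\]
By Theorem \ref{resp}, $r^*(t)=\sup_{s\leq t}\|r(s)\|$ satisfies
$r^*\leq C_1G(\eps+(r^*)^2)$ as long as $r^*\leq1$, for some $C_1\geq1$.
If $4C_1^2G^2\eps<1$, then $r^*$ cannot reach the value $2C_1G\eps$.
\end{proof}

\section{Validity of the law of mass action}\label{sectlma}

\subsection{A pathwise estimate}

\begin{theorem}\label{lln}
Fix $n$, $U_0$ and $\eta\in[1/n,1]$. There is an event, determined by the
$Y_k$ and of probability at least
\[1-C(1+U_0/n)e^{-\eta^2n/3},\]
on which the following holds. For every $T$, every choice of the functions
$\kappa_k$ and every cadlag $D$ such that $U\leq U_0$ and Condition
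\ref{fano} holds with $\min_in_i=n$ and $G^2\eta\leq c$,
\[\sup_{t\leq T}\|X(t)-x(t)\|\leq CG\eta.\]
\end{theorem}

\begin{remark}\label{hybrid}
The event does not depend on $\kappa_k$ or $D$, so these may be random and
may depend on $X$. In a larger network, let $X$ consist of the abundant
species, absorb the factors involving the other species into
$\kappa_k(t)$, and put into $D$ the reactions that are to be kept discrete.
Then (\ref{rre}) is the continuous part of a hybrid model, driven by the
actual discrete history. The theorem applies until the bounds on $x$,
$\Sigma$ or $U$ first fail.
\end{remark}

\begin{proof}
Let $\sigma=T\wedge\inf\{t:\|X(t)-x(t)\|>1/2\}$ and
$\Theta_k(t)=\int_0^t\lambda_k(s,X(s))ds$. Before $\sigma$, we have
$\lambda_k(t,X)=f_k(t,X)(1+O(1/n))$ and $\lambda_k(t,X)\leq Cf_k(t)$. In
particular, $\Theta_k(\sigma)\leq CU_0$, and there is no explosion up to
$\sigma$. Take the event of Lemma \ref{pois} with $\ell=n$ and
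$u_0=CU_0$. On this event, for $t\leq\sigma$,
\[Y_k(\Theta_k(t))=\int_0^tH_k'(\Theta_k(s))\lambda_k(s,X(s))ds+O(\eta n),\]
with $|H_k'-1|\leq\eta$. So $X$ is a $C\eta$-solution on $[0,\sigma]$.
Lemma \ref{track} gives $\|X-x\|\leq CG\eta<1/2$ on this closed interval,
and by right continuity, $\sigma=T$.
\end{proof}

\subsection{The Gaussian approximation}
From now on the $\kappa_k$ are deterministic and $D$ is constant. The next
theorem contains criterion (\ref{ginz}), since $G^2K=CK^{2d+1}$ when the
$n_i$ are equal.

\begin{theorem}\label{clt}
Assume Condition \ref{fano}, and let $L\geq1$ satisfy $G^2KL\leq cn$. Then
$X$ and $V$ can be constructed on one probability space so that, with
probability at least $1-C(1+U)e^{-L}$, for all $i$,
\begin{eqnarray}
\sup_{t\leq T}|X_i(t)-x_i(t)|&\leq&C\sqrt{Kn_iL}+CGKL\frac{n_i}n,\label{clt1}\\
\sup_{t\leq T}|X_i(t)-x_i(t)-V_i(t)|&\leq&
C\Big(\frac{KL}n\Big)^{1/4}\sqrt{Kn_iL}+CGKL\frac{n_i}n.\label{clt2}
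\end{eqnarray}
\end{theorem}

Let $\Pi_k$ be independent unit Poisson random measures on $[0,\infty)^2$,
and let $\tilde\Pi_k$ be the compensated measures. We construct $X$ by
letting reaction $k$ occur at the points $(s,u)$ of $\Pi_k$ with
$u\leq\lambda_k(s,X(s-))$.

\begin{lemma}\label{mart}
Under the hypotheses of Theorem \ref{clt}, let
\[M(t)=\sum_k\zeta_k\int_{[0,t]\times[0,\infty)}\varphi_k(s,u)\tilde\Pi_k(ds\times du),\]
where $\varphi_k$ is predictable with values in $\{-1,0,1\}$ and
$\int\varphi_k(s,u)^2du\leq bf_k(s)$ for a number $b\leq C$. Then with
probability at least $1-C(1+U)e^{-L}$, for all $i$,
\begin{equation}\label{mbd}
\sup_{t\leq T}|(\cS M)_i(t)|\leq C\sqrt{bKn_iL}+CGLn_i/n.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\cS M$. For fixed $t$, $\xi_i(t)$ is the terminal value of the
martingale $\int_0^{\cdot}(\Phi(t,s)dM(s))_i$ on $[0,t]$. Its predictable
quadratic variation is at most $b\Sigma_{ii}(t)\leq bKn_i$, and by
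(\ref{sbd}) its jumps are at most $CGn_i/n$. By (\ref{freed}), the bound in
(\ref{mbd}) holds at $t$ with probability at least $1-2e^{-L}$.

Divide $[0,T]$ into at most $1+U$ intervals $[t_j,t_{j+1}]$, on each of
which $\sum_k\int f_k\leq1$. The number of jumps of $M$ in one interval
has an exponential moment of order one bounded by $C$, so it is at most
$L$ with probability at least $1-Ce^{-L}$. Outside an event of probability
$C(1+U)e^{-L}$, the bound in (\ref{mbd}) therefore holds at every $t_j$,
and $M$ varies by at most $CL$ on every interval. In particular,
$\|\xi(t_j)\|\leq C$. If $a$ is the supremum of $\|\xi\|$ on
$[t_j,t_{j+1}]$, then on this interval
\[|\xi_i(t)-\xi_i(t_j)|\leq C(a+L).\]
Hence $a\leq C+C(a+L)/n$, which gives $a\leq C$ since $L\leq cn$. So
$\xi_i$ varies by at most $CL$ on the interval, and (\ref{mbd}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
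We may assume $L\geq\log(1+U)$. For $\delta\in[n^{-1/2},1/2]$, let
$\sigma=T\wedge\inf\{t:\|X(t)-x(t)\|>\delta\}$. Define $M^0$ as in Lemma
\ref{mart} with $\varphi_k={\bf1}_{\{u\leq f_k(s)\}}$. Define $M$ in the
same way, except that $f_k(s)$ is replaced by $\lambda_k(s,X(s-))$ for
$s\leq\sigma$. Before $\sigma$,
\[\lambda_k(t,X)=f_k(t)\big(1+v_k\cdot(X-x)+O(\delta^2)\big),\]
so by Theorem \ref{resp},
\begin{equation}\label{decomp}
\|X(t)-x(t)-\cS M(t)\|\leq CG\delta^2,\qquad t\leq\sigma.
\end{equation}
Apply Lemma \ref{mart} to $M$ with $b=C$. Since $GL/n\leq\sqrt{KL/n}$, we
obtain
\[\sup_{t\leq\sigma}\|X(t)-x(t)\|\leq C_1\big(\sqrt{KL/n}+G\delta^2\big)\]
outside the exceptional event, with $C_1\geq1$ independent of $\delta$.
Take $\delta=4C_1\sqrt{KL/n}$. The hypothesis on $L$ gives
$C_1G\delta\leq1/4$, so the right side is at most $\delta/2$, and
$\sigma=T$. Now (\ref{decomp}) and (\ref{mbd}) give (\ref{clt1}).

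Lemma \ref{mart} also applies to $M-M^0$, with $b=C\delta$. The components
of $M^0$ along the $\zeta_k$ are independent compensated Poisson processes
run at the deterministic clocks $\int_0^tf_k$. By (\ref{kmt}), we can
choose the $W_k$ so that, with probability at least $1-Ce^{-L}$,
\[\sup_{t\leq T}\Big|M^0(t)-\sum_kW_k\Big(\int_0^tf_k\Big)\zeta_k\Big|\leq CL.\]
Then $\|\cS M^0-V\|\leq CGL/n$ by (\ref{sbd}). These two bounds and
(\ref{decomp}) give (\ref{clt2}).
\end{proof}

\subsection{Necessity of the condition}
Consider a family of models with the same reactions, indexed by $N$, with
arbitrary rates $\kappa_k^N(t)$ and time intervals $[0,T_N]$. Suppose that
$x_i^N(t)\geq n_i=aN^{\alpha_i}$ for fixed $a,\alpha_i>0$, and that
$\log(2+U_N)=N^{o(1)}$. The last requirement holds if the species numbers,
the rates and $T_N$ are bounded by any powers of $N$. Let $K_N$ be the
least admissible value of $K$ in Condition \ref{fano}.

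\begin{corollary}\label{iff}
\begin{itemize}
\item[a)] Suppose that all $\alpha_i=1$ and that $K_N=O(N^\chi)$ with
$\chi<1/(2d+1)$. Then, in probability,
\[N^{-1}\sup_{t\leq T_N}|X^N-x^N|\to0,\qquad
(NK_N)^{-1/2}\sup_{t\leq T_N}|X^N-x^N-V^N|\to0.\]
\item[b)] Suppose that $\max_i\alpha_i<2\min_i\alpha_i$. Then
$K_N=N^{o(1)}$ if and only if there are deterministic functions $y^N$ such
that for all $i$ and all $\eps>0$,
\begin{equation}\label{quiet}
\sup_{t\leq T_N}\mathbb P\{|X_i^N(t)-y_i^N(t)|>N^{\alpha_i/2+\eps}\}\to0.
\end{equation}
In that case one can take $y^N=x^N$, and
$N^{-\alpha_i/2}\sup_{t\leq T_N}|X_i^N-x_i^N-V_i^N|\to0$ in probability.
\end{itemize}
\end{corollary}

\begin{proof}
Take $L=\log(2+U_N)+\log N$. Theorem \ref{clt} gives part a), and it gives
the conclusions of part b) when $K_N=N^{o(1)}$.

Suppose instead that $K_N\geq N^\chi$ along a subsequence, where $\chi>0$
may be taken as small as we please. Let $t_N$ be the first time at which
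$\Sigma^N_{ii}=N^\chi n_i$ for some $i$. Along a further subsequence, $i$ is
fixed. Apply Theorem \ref{clt} on $[0,t_N]$ with $K=N^\chi$. Since
$\sqrt{n_i}/n$ decays like a power of $N$, the right side of (\ref{clt2})
is $o(\sqrt{Kn_i})$ for small $\chi$. Hence
$(X_i^N(t_N)-x_i^N(t_N))/\sqrt{N^\chi n_i}$ converges in distribution to a
standard normal variable, and (\ref{quiet}) fails for $\eps=\chi/4$ and
every choice of $y^N$.
\end{proof}

\section{Averaging}\label{sectave}

Theorem \ref{resp} does not require the $n_i$ to be large, so it also
applies to species such as genes and enzymes that have only a few
molecules. Divide the species into {\em scarce} and {\em abundant} ones,
and let $\Gamma$ be the set of reactions that change a scarce species. In
this section the $\kappa_k$ are constant, and $x(0)$ may differ from
$X(0)$. The next condition asks for a time window in which the scarce
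species react many times while the abundant species hardly change.

\begin{condition}\label{window}
No reaction has more than one scarce molecule among its reactants. The
numbers $\tau\in(0,T]$, $\ell>0$ and $\eta\geq1/\ell$ satisfy, for
$t\leq T$, for all abundant $i$ and for all $k\in\Gamma$,
\[n_i\geq\ell,\qquad\tau f_k(t)\geq\ell,\qquad
\tau\sum_l|\zeta_{il}|f_l(t)\leq\eta n_i,\qquad\tau\|\dot x(t)\|\leq\eta.\]
Moreover, $X(0)-x(0)=\sum_{k\in\Gamma}a_k\zeta_k$ with $|a_k|\leq\eta\ell$.
\end{condition}

For instance, in the Michaelis--Menten scaling of \citet{KK13}, the
substrate number and the fluxes are of order $N$. With $x(0)$ at the
quasi-steady state, the appropriate choices are $\tau=N^{-1/3}$, $\ell$ of
order $N^{2/3}$, and $\eta=N^{-1/4}$.

Put $X(s)=x(0)$ for $s<0$, and for any function $F$, write
$\bar F(t)=\tau^{-1}\int_{t-\tau}^tF(s)ds$.

\begin{theorem}\label{ave}
Assume Conditions \ref{fano} and \ref{window}, with $G^2\eta\leq c$. Then
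with probability at least $1-C(1+U/\ell)e^{-\eta^2\ell/3}$,
\[\sup_{t\leq T}\|\bar X(t)-x(t)\|\leq CG\eta,\]
and $\sup_{t\leq T}|X_i(t)-x_i(t)|\leq CG\eta n_i$ for every abundant $i$.
\end{theorem}

\begin{proof}
Put $\lambda_k(s)=\lambda_k(s,X(s))$ for $s\geq0$ and $\lambda_k(s)=f_k(0)$
for $s<0$, and let $\Theta_k(t)=\int_0^t\lambda_k(s)ds$. Define
$R_k(t)=Y_k(\Theta_k(t))+a_k$ for $t\geq0$, with $a_k=0$ for
$k\notin\Gamma$, and $R_k(t)=\Theta_k(t)$ for $t<0$. Then for $t\geq-\tau$,
\begin{equation}\label{xr}
\Big\|X(t)-x(0)-\sum_kR_k(t)\zeta_k\Big\|\leq\tau\|\dot x(0)\|\leq\eta.
\end{equation}

Let $\sigma$ be the minimum of $T$ and the infimum of the times at which
$\|\bar X-x\|>1/4$ or $|X_i-x_i|>n_i/4$ for some abundant $i$. Fix
$t\in[0,\sigma]$. On $[t-\tau,t)$, each abundant $X_i$ lies between
$x_i(t)/2$ and $2x_i(t)$. Since $\lambda_k$ is linear in its scarce
reactant, if there is one, $\bar\lambda_k(t)\leq Cf_k(t)$. Also, $f_k$
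changes by at most a bounded factor in time $\tau\leq T$, so
\[\Theta_k(t)\leq\int_0^t\bar\lambda_k(s)ds+\tau\bar\lambda_k(t)\leq CU.\]
This excludes explosion up to $\sigma$. Take the event of Lemma \ref{pois}
with $u_0=CU$, and put $H_k(u)=u$ for $u<0$. Then
\begin{equation}\label{rh}
R_k=H_k\circ\Theta_k+O(\eta\ell)\qquad\mbox{on }[-\tau,\sigma].
\end{equation}
Thus $R_k$ varies by at most $C(\tau f_k(t)+\eta\ell)$ on $[t-\tau,t]$,
and by (\ref{xr}), each abundant $X_i$ varies there by at most $C\eta n_i$.
Using linearity in the scarce reactant again,
\begin{equation}\label{lbar}
\bar\lambda_k(t)=f_k(t,\bar X(t))(1+O(\eta)).
\end{equation}

Averaging (\ref{xr}) and noting that $\bar X(0)=x(0)$, we find that
$\bar X(t)$ differs from $x(0)+\sum_k(\bar R_k(t)-\bar R_k(0))\zeta_k$ by
at most $2\eta$ in norm. For $k\in\Gamma$, (\ref{rh}) and (\ref{lbar}) give
\[\frac d{dt}\bar R_k(t)=\frac{R_k(t)-R_k(t-\tau)}\tau
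=\bar\lambda_k(t)(1+O(\eta))+O(\eta\ell/\tau)=f_k(t,\bar X(t))(1+O(\eta)),\]
because $\ell/\tau\leq f_k(t)\leq Cf_k(t,\bar X(t))$. For $k\notin\Gamma$,
replace $R_k$ by $H_k\circ\Theta_k$, whose average also has derivative
$f_k(t,\bar X(t))(1+O(\eta))$. The replacement changes only abundant
components, by $O(\eta\ell)$, so its norm is $O(\eta)$.

Consequently, $\bar X$ is a $C\eta$-solution on $[0,\sigma]$. Lemma
\ref{track} and the bound on the variation of the abundant species give
both estimates on $[0,\sigma]$, and these force $\sigma=T$.
\end{proof}

\section{Identification of the limiting models}\label{sectlim}

We now adopt the scaling of \citet{KK13}. The rate constants are
$\kappa_kN^{\beta_k}$ with $\kappa_k>0$ fixed, and we put
$z_i^N=N^{-\alpha_i}x_i^N$, $\rho_k=\beta_k+\nu_k\cdot\alpha$ and
$g_k(z)=\kappa_kz^{\nu_k}$. The rate equations become
\[\dot z^N=M^Ng(z^N),\qquad M^N_{ik}=N^{\rho_k-\alpha_i}\zeta_{ik}.\]
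Let $s$ be the rank of the matrix $\zeta=(\zeta_{ik})$. The product of the
$j$ largest singular values of a matrix is comparable to its largest minor
of order $j$. Hence the nonzero singular values of $M^N$ have orders
$N^{-\gamma_1},\ldots,N^{-\gamma_s}$, where $\gamma_1\leq\cdots\leq\gamma_s$
are given by
\[\gamma_1+\cdots+\gamma_j=\min\Big\{\sum_{i\in I}\alpha_i-\sum_{k\in I'}\rho_k:
|I|=|I'|=j,\ \det(\zeta_{ik})_{i\in I,k\in I'}\neq0\Big\}.\]

For $\theta\in\R^d\setminus\{0\}$, put
\[\alpha_\theta=\max_{i:\theta_i\neq0}\alpha_i,\qquad
\rho_\theta=\max_{k:\theta\cdot\zeta_k\neq0}\rho_k,\qquad
\gamma_\theta=\alpha_\theta-\rho_\theta,\]
with $\max\emptyset=-\infty$. The {\em reduced model} on time-scale
$\gamma$ is the system
\begin{equation}\label{red}
{\bf1}_{\{\gamma\leq\gamma_\theta\}}\sum_{i:\alpha_i=\alpha_\theta}\theta_i\dot z_i
={\bf1}_{\{\gamma\geq\gamma_\theta\}}\sum_{k:\rho_k=\rho_\theta}
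(\theta\cdot\zeta_k)g_k(z),\qquad\theta\neq0.
\end{equation}
For $\gamma>\gamma_\theta$, a positive solution requires terms of both
signs on the right, which is the balance condition of \citet{KK13}.

\begin{theorem}\label{limit}
Suppose that $z^N(0)\to z(0)$. Suppose also that on $[0,TN^{\bar\gamma}]$,
the $z^N$ are uniformly bounded and Condition \ref{fano} holds with
$n_i=aN^{\alpha_i}$, where $a$ and $K$ do not depend on $N$. Put
$I_\gamma=(0,\infty)$ for $\gamma<\bar\gamma$ and $I_{\bar\gamma}=(0,T]$.

Then for every $\gamma\leq\bar\gamma$, $z^N(N^\gamma\cdot)$ converges
locally uniformly on $I_\gamma$ to a function $z^\gamma$. It is the unique
positive, locally Lipschitz solution of (\ref{red}) with
\[z^\gamma(0+)=\lim_{t\to\infty}z^{\gamma^-}(t),\]
where $\gamma^-$ is the largest $\gamma_j<\gamma$, and the right side means
$z(0)$ if there is none. The limit is constant unless $\gamma$ is one of
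$\gamma_1,\ldots,\gamma_s$.

If all $\alpha_i>0$ and $X^N(0)=x^N(0)$, then
$N^{-\alpha_i}X_i^N(N^\gamma\cdot)\to z_i^\gamma$ locally uniformly on
$I_\gamma$, in probability.
\end{theorem}

\begin{proof}
In this proof, constants may depend on everything except $N$ and the
auxiliary numbers $A$, $b$ and $b'$ below.

Let $\mathbb L^N=\{(u,f):u=N^\gamma M^Nf\}$. Its orthogonal complement
consists of the vectors
$((N^{\alpha_i}\theta_i)_i,(-N^{\gamma+\rho_k}\theta\cdot\zeta_k)_k)$. It is
thus obtained from a fixed $d$-dimensional subspace by multiplying each
coordinate by a power of $N$. Order the coordinates by decreasing power,
and take a basis of the fixed subspace in echelon form. After scaling and
normalization, the basis vectors converge to their leading parts, which
are linearly independent. Hence the complements converge to the span of
the leading parts, and this span contains the leading part for every
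$\theta$. It follows that $\mathbb L^N$ converges to a subspace
$\mathbb L$, and that (\ref{red}) says $(\dot z,g(z))\in\mathbb L$. By
(\ref{speed}), the functions $z^N(N^\gamma\cdot)$ are uniformly Lipschitz
on compact subsets of $I_\gamma$. They are therefore relatively compact,
and every limit point solves (\ref{red}).

We identify the value at $0+$ by induction on the number of $\gamma_j$
below $\gamma$. Let $t_0=AN^{\gamma^-}$ with $A$ large, or $t_0=0$ if there
is no $\gamma^-$. Obtain $\tilde f$ from $g(z^N(t_0))$ by removing its
components along the right singular vectors of $M^N$ with
$\gamma_j<\gamma$. If there are such vectors, (\ref{speed}) gives
\[|\tilde f-g(z^N(t_0))|\leq CN^{\gamma^-}|\dot z^N(t_0)|\leq C/A.\]
In either case, $|M^N\tilde f|\leq CN^{-\gamma}$. So the stopped path
$x^N(\cdot\wedge t_0)$ is a $C(1/A+b)$-solution on $[0,bN^\gamma]$. For
large $A$ and small $b$, Lemma \ref{track} gives
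\begin{equation}\label{match}
\sup_{t_0\leq t\leq bN^\gamma}|z^N(t)-z^N(t_0)|\leq C(1/A+b).
\end{equation}
Let $N\to\infty$, and then let $b\to0$ and $A\to\infty$. We see that
$z^{\gamma^-}$ has a limit at infinity and that every limit point on
time-scale $\gamma$ has that value at $0+$. If $\gamma$ is not one of the
$\gamma_j$, then $|M^N\tilde f|=o(N^{-\gamma})$. In that case (\ref{match})
holds for every $b\in I_\gamma$ with right side $C/A+o(1)$, and the limit
points are constant.

Let $\bar z$ be the limit along a subsequence, and let $z$ be any positive,
locally Lipschitz solution of (\ref{red}) with $z(0+)=\bar z(0+)$. Fix
$b<b'$ in $I_\gamma$. The orthogonal projection $(u^N,f^N)$ of
$(\dot z,g(z))$ onto $\mathbb L^N$ converges to $(\dot z,g(z))$ in
$L^\infty[b,b']$. Consider the path equal to $z^N(N^\gamma\cdot)$ on
$[0,b)$ and to $z$ on $[b,b']$. In the original units it is an
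$\eps$-solution: after time $b$, take $\eps_k=f_k^N/g_k(z)-1$ and the
normalized remainder $z(t)-z^N(N^\gamma b)-\int_b^tu^N$. Along the
subsequence, $\eps=C|z(b)-\bar z(b)|+o(1)$. For small $b$, Lemma
\ref{track} gives
\[\sup_{b\leq t\leq b'}|z(t)-\bar z(t)|\leq C|z(b)-\bar z(b)|.\]
Letting $b\to0$, we have $z=\bar z$. This proves uniqueness and convergence
of the full sequence.

The last assertion follows from Theorem \ref{lln} with $\eta=n^{-1/3}$,
since $U$ is bounded by a power of $N$.
\end{proof}

\section{Examples}\label{sectex}

\subsection{Networks with bounded net flux}
For a {\em complex} $y$, that is, one of the vectors $\nu_k$ or $\nu_k'$,
define the net flux into $y$ by
\[b_y(t)=\sum_{k:\nu_k'=y}f_k(t)-\sum_{k:\nu_k=y}f_k(t).\]
Write $|y|=\sum_iy_i$. \citet*{ASY20} show that a product of Poisson
distributions is preserved exactly when $b_y=0$ for $|y|\geq2$. The
following bound is a quantitative counterpart for the linear noise
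approximation. With Theorem \ref{clt}, it shows that for every network the
total flux in the Gronwall exponent can be replaced by the net flux.

\begin{proposition}\label{net}
If $x_i\geq n$ on $[0,T]$ for all $i$, then
\[\Sigma_{ii}(t)\leq x_i(t)\phi(t),\qquad
\phi(t)=\exp\Big(\frac Cn\int_0^t\sum_{|y|\geq2}|b_y(s)|ds\Big).\]
\end{proposition}

\begin{proof}
Let $\Xi={\rm diag}(x)$ and $Q(y)=yy^T-{\rm diag}(y)$, so that $Q(y)=0$ for
$|y|\leq1$. Since $J\Xi=\sum_kf_k\zeta_k\nu_k^T$,
\[\dot\Xi-J\Xi-\Xi J^T-B=-\sum_kf_k(Q(\nu_k')-Q(\nu_k))=-\sum_yb_yQ(y).\]
For $C$ large, $F=\phi\Xi$ therefore satisfies $\dot F-JF-FJ^T\geq B$ as
quadratic forms. Since $F(0)\geq\Sigma(0)$, variation of constants gives
$F\geq\Sigma$.
\end{proof}

\subsection{Complex balanced fast subnetworks}
Divide the reactions into fast and slow ones. Suppose that the fast
reactions have constant rates and are {\em complex balanced} at $Nz^*$,
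that is, their net flux into every complex vanishes at $x=Nz^*$. Their
rates are otherwise arbitrary and may involve any number of time-scales.
There is no structural assumption on the slow reactions.

\begin{proposition}\label{cb}
Suppose that $z^*$ and $z(t)=x(t)/N$, $t\leq T$, lie in $[1/R,R]^d$, and
that $\int_0^Tf_k\leq RN$ for each slow reaction. Then Condition \ref{fano}
holds with $n_i=N/R$ and with $K$ depending only on $R$ and the
stoichiometry.
\end{proposition}

\begin{proof}
Here constants may depend on $R$. The fast fluxes at $Nz^*$ form a
circulation on the graph of complexes. Decompose it into at most $m$ simple
cycles with weights $N\omega_1\geq N\omega_2\geq\cdots$. With
$\xi=\log(z/z^*)$ taken componentwise,
\[\dot z=\sum_l\omega_lF_l+F_0,\qquad
F_l=\sum_{y\to y'\ {\rm in\ cycle}\ l}e^{y\cdot\xi}(y'-y),\qquad
\int_0^T|F_0|\leq C.\]
Let $\mathbb S_l$ be the span of the reaction vectors of the first $l$
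cycles, and let $q_l$ be the length of the projection of $\xi$ onto
$\mathbb S_l$. Then $|F_l|\leq Cq_l$, and cycle $l$ contributes at most
$CN\omega_lq_l$ to $|b_y|$. By Proposition \ref{net}, it is enough to show
that $\int_0^T\omega_lq_l\leq C$.

On bounded sets, $e^a(a'-a)\leq e^{a'}-e^a-c(a'-a)^2$. Summing around the
cycles gives
\[\sum_{1\leq j\leq l}\omega_j\,\xi\cdot F_j\leq-c\,\omega_lq_l^2.\]
Let $h(z)=\sum_i(z_i\log(z_i/z_i^*)-z_i)$. There is a unique positive point
$\pi_l(z)\in z+\mathbb S_l$ with $\log(\pi_l(z)/z^*)$ orthogonal to
$\mathbb S_l$ (\citet{HJ72}). It minimizes $h$ on the positive part of
$z+\mathbb S_l$, and it is smooth in $z$ by the implicit function theorem.
The function $h_l(z)=h(z)-h(\pi_l(z))$ has gradient $\log(z/\pi_l)$, whose
projection onto $\mathbb S_l$ equals that of $\xi$. Thus
$q_l\leq C|z-\pi_l|$, while
\[c|z-\pi_l|^2\leq(z-\pi_l)\cdot\log(z/\pi_l)\leq|z-\pi_l|q_l.\]
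So $\sqrt{h_l}$, $|\nabla h_l|$ and $q_l$ are all comparable to
$|z-\pi_l|$, and for almost every $t$,
\[\frac d{dt}\sqrt{h_l(z(t))}\leq-c\,\omega_lq_l+C\sum_{j>l}\omega_jq_j+C|F_0|.\]
Integrate and use downward induction on $l$.
\end{proof}

\subsection{A cascade at the critical exponent}

\begin{proposition}\label{sharp}
Let $d\geq1$ and $1/(2d+1)<\chi<1/2$. There is a network with $d$ species,
and with constant rates depending on $N$, for which $x_i(t)\equiv N$, all
fluxes are $O(N)$, and $\Sigma_{ii}(t)\leq5dN^{1+\chi}$ for all $t$, but
\[\mathbb P\Big\{\sup_{t\leq N^{d+1}}\max_i|X_i(t)-N|>N/2\Big\}\to1.\]
Thus the exponent in Corollary \ref{iff}a) is sharp.
\end{proposition}

\begin{proof}
Put $\delta=N^{-\chi}$, $\omega_j=\delta^{2(j-1)}$ and $z=x/N$. The
reactions that change $S_j$ are as follows.
\begin{center}
\begin{tabular}{lll}
&Reaction&Flux divided by $N\omega_j$\\ \hline
all $j$&$2S_j\to3S_j$&$z_j^2$\\
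&$S_j\to\emptyset$&$(2+\delta)z_j$\\
$j\geq2$&$\emptyset\to S_j$&$\delta$\\
&$S_{j-1}\to S_{j-1}+S_j$&$z_{j-1}$\\
$j=1$&$\emptyset\to S_1$&$1+\delta$\\
&$S_1\to2S_1$&$z_1$\\
&$S_1+S_d\to S_d$&$2z_1z_d$\\
&$S_1+2S_d\to2S_1+2S_d$&$z_1z_d^2$
\end{tabular}
\end{center}
With $u_j=z_j-1$, the rate equations are $\dot u_j=\omega_jq_j(u)$, where
\[q_1=z_1u_d^2+u_1^2-\delta u_1,\qquad
q_j=u_{j-1}+u_j^2-\delta u_j,\quad j\geq2.\]
Start at the equilibrium $u=0$. The matrix $B$ is diagonal, with
$B_{ii}\leq10N\omega_i$. For $i\leq j$,
$\Phi_{ji}(t,0)=\omega_i^{-1}(k_i*\cdots*k_j)(t)$, where
$k_l(t)=\omega_le^{-\delta\omega_lt}$, and the other entries vanish. The
$L^1$ norm of $k_l$ is $1/\delta$, and its squared $L^2$ norm is
$\omega_l/(2\delta)$. By Young's inequality,
\[\Sigma_{jj}(t)\leq\sum_{i\leq j}10N\omega_i^{-1}\delta^{-2(j-i)}
\frac{\omega_j}{2\delta}\leq\frac{5dN}\delta.\]

For the Markov chain, let $u_j=X_j/N-1$, and define
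\[F(u)=\sum_j\frac{\delta^{j-1}}{\omega_j}u_j+\varphi(u_1),\qquad
\varphi(v)=\frac14\sqrt{v^2+4\delta^2}.\]
On the box $\max_j|u_j|\leq1/2$, the generator $\mathbb B$ satisfies
\[\mathbb BF\geq\sum_j\delta^{j-1}q_j+\varphi'(u_1)q_1+Q-C/N,\]
where $Q$ collects the second order terms of $\varphi$. By convexity,
$Q\geq0$. Since $\varphi''\geq c/\delta$ on $[-3\delta,3\delta]$ and $S_1$
is produced at rate at least $N$, we have $Q\geq c/(\delta N)$ when
$|u_1|\leq2\delta$. The linear terms in the sum telescope, and
$|\varphi'|\leq1/4$ and $\delta v\varphi'(v)\leq v^2/8$. Therefore
\[\sum_j\delta^{j-1}q_j\geq u_1^2+z_1u_d^2-\delta^du_d,\qquad
\varphi'(u_1)q_1\geq-\frac14z_1u_d^2-\frac38u_1^2.\]
Since $z_1\geq1/2$, completing the square in $u_d$ gives
\[\mathbb BF\geq\frac12u_1^2+Q-\delta^{2d}-\frac CN.\]
If $|u_1|>2\delta$, this is at least $\delta^2-C/N$. Otherwise it is at
least $c/(\delta N)-\delta^{2d}-C/N$. Now $\delta^2N\to\infty$ and
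$\delta^{2d+1}N\to0$, so $\mathbb BF\geq1/N$ on the box for large $N$. Up
to the exit time from the box, $|F|\leq CN^{(d-1)/2}$. By Dynkin's formula,
the mean exit time is at most $CN^{(d+1)/2}$, and Markov's inequality
completes the proof.
\end{proof}

In the same example, a constant relative perturbation $\eps$ of
$\emptyset\to S_1$ has a linear response in $u_d$ that tends to
$(1+\delta)\delta^{-d}\eps$. Hence the value $p=d$ in Theorem \ref{resp} is
also sharp.

\appendix
\section{Appendix}

\subsection{Construction of the penalty}

\begin{lemma}\label{pen}
For each $d$ there is an $E$ such that for all $\Lambda\geq2$ and
$n_1\geq\cdots\geq n_d>0$, some function $P$ with $P(\emptyset)=0$
satisfies (\ref{incr}). If the $n_i$ are equal, one can take $E=d-1$.
\end{lemma}

\begin{proof}
If the $n_i$ are equal, take $P(A)=n_1\sum_{l=1}^{|A|}\Lambda^{d-l}$.

In general, put $M=(d+2)2^d+d+1$. One of the $d$ intervals
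$(\Lambda^{M^l},\Lambda^{M^{l+1}}]$, $0\leq l<d$, contains none of the $d-1$
ratios $n_i/n_{i+1}$. Call it $(Q,Q^M]$, and cut $\{1,\ldots,d\}$ into
consecutive blocks at the ratios that exceed $Q^M$. If $N_b$ is the largest
$n_i$ in block $b$, then $Q^{1-d}N_b\leq n_i\leq N_b$ within that block,
and $N_{b+1}\leq Q^{-M}N_b$.

Let $a(A)=(a_1,a_2,\ldots)$ list the numbers of elements of $A$ in the
blocks. There are at most $2^d$ such vectors. Let
$\pi(a)\in\{0,\ldots,2^d-1\}$ be the position of $a$ in lexicographic
order. With $R=Q^{d+2}$, define
\[P_0(A)=\sum_bN_b\sum_{l=1}^{a_b}R^{-\pi(a_1,\ldots,a_{b-1},l,0,\ldots,0)}.\]
For $i$ in block $b$, let $a^i$ be $a(A\cup\{i\})$ with the entries after
the $b$th replaced by zero. Then $P_0(A\cup\{i\})-P_0(A\setminus\{i\})$
equals $N_bR^{-\pi(a^i)}$ plus a contribution from later blocks, which is at
most $dQ^{-M}N_b\leq\frac12N_bR^{-2^d}$ in absolute value. So the
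normalized increment of $P_0$ lies between
\[\tfrac12R^{-\pi(a^i)}\qquad\mbox{and}\qquad\tfrac32Q^{d-1}R^{-\pi(a^i)}.\]
If $i\in A$ and $j\notin A$, then $\pi(a^i)\leq\pi(a(A))<\pi(a^j)$, and the
ratio of the two increments is at least $R/(3Q^{d-1})\geq\Lambda$. Finally,
the normalized increments of $P=2R^{2^d}P_0$ lie in $[1,Q^M]$, and
$Q^M\leq\Lambda^{M^d}$.
\end{proof}

\subsection{Estimates for Poisson processes and martingales}
Let $M$ be a martingale with $M(0)=0$, with jumps bounded by $a$, and with
predictable quadratic variation bounded by $v$. Then for $y>0$,
\begin{equation}\label{freed}
\mathbb P\{\sup_t|M(t)|\geq y\}\leq2\exp\Big(-\frac{y^2}{2(v+ay/3)}\Big).
\end{equation}
See \citet{Fre75} and, for continuous time, \citet{SW86}, Appendix B.

By \citet*{KMT75} (see \citet{EK86}, Section 7.5), a unit Poisson process
$Y$ and a standard Brownian motion $W$ can be coupled so that for
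$u_0\geq2$ and $y>0$,
\begin{equation}\label{kmt}
\mathbb P\{\sup_{u\leq u_0}|Y(u)-u-W(u)|>C\log u_0+y\}\leq Ce^{-cy},
\end{equation}
with absolute constants. The use of this coupling for equations of the form
(\ref{speq}) is due to \citet{Kur78}.

\begin{lemma}\label{pois}
Let $\ell>0$, $u_0\geq0$ and $0<\eta\leq1$, and let $H_k$ be the linear
interpolation of $Y_k$ at the multiples of $\ell$. With probability at
least $1-2m(1+u_0/\ell)e^{-\eta^2\ell/3}$, for all $k$,
\[|H_k'-1|\leq\eta\qquad\mbox{and}\qquad|Y_k-H_k|\leq2\eta\ell
\qquad\mbox{on }[0,u_0].\]
\end{lemma}

\begin{proof}
By (\ref{freed}), $\sup_{u\leq\ell}|Y_k(j\ell+u)-Y_k(j\ell)-u|\leq\eta\ell$
except with probability $2e^{-\eta^2\ell/3}$. Sum over $k$ and over the
integers $0\leq j\leq u_0/\ell$.
\end{proof}

\end{document}
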